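\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Uncertainty principles for shells]{Nazarov uncertainty principles for spherical shells and Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d$, the optimal cost of observing the free Schr\"odinger equation outside an arbitrary set $S$ of finite measure: in time $T$ it is $C\exp(C|S|^{2/d}/T)$. The proof rests on an uncertainty principle for spherical shells whose constant depends on the volume of a Knapp box rather than on the volume of the shell. We also show that the exponent conjectured by Jaming for Nazarov's inequality is correct when the two measurements last for any fixed fraction of the time between them.
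\end{abstract}

\maketitle

\section{Introduction}
A non-zero function and its Fourier transform cannot both be supported on sets of finite measure. This uncertainty principle is due to Benedicks \cite{Ben} and to Amrein and Berthier \cite{AB}. On the line, Nazarov \cite{Naz} made it quantitative, with the constant $Ce^{C|S||\Sigma|}$ for sets $S$ and $\Sigma$. See \cite{AS,Fri} for recent work in one dimension.

In 2007, Jaming \cite{Jam} extended Nazarov's theorem to $\R^d$ and conjectured that the exponent can be lowered to $(|S||\Sigma|)^{1/d}$. His theorem gives this when one of the sets has mean width comparable to that of a ball of the same measure.

Wang, Wang and Zhang \cite{WWZ} showed that such inequalities are equivalent to observing a solution of the Schr\"odinger equation at two instants. Consequently the equation can be observed, and controlled, outside any set $S$ of finite measure in any time $T$, at the cost $C\exp(C|S|^2/T^d)$. Jaming's conjecture predicts $C\exp(C|S|^{2/d}/T)$. The rate $e^{C/T}$ is known for balls \cite{WWZ} and under the geometric control condition \cite{Mil}. However, a set of finite measure may be open and dense, and it may contain arbitrarily long tubes.

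In this paper, we prove the predicted bound for all $S$ and all $d$, and we show that it is optimal. We do the same for $e^{-it|D|^\alpha}$ when $\alpha>2d/(d+1)$, and we show that observability can fail below this threshold. See Theorem \ref{thm:cost}. We also obtain Jaming's exponent for two measurements of duration $\tau$, with a logarithmic dependence on $T/\tau$, in Theorem \ref{thm:two}. The conjecture itself corresponds to $\tau=0$, and we do not prove it.

The main tool is Theorem \ref{thm:shell}, an uncertainty principle for an arbitrary set and a spherical shell. For thin shells and $d\geq2$ it is stronger than the conjecture. Bounds uniform in the radius of the shell were obtained by Green, Jaye and Mitkovski \cite{GJM} under a geometric control condition. Our strategy is a quantitative form of that of Amrein and Berthier: we turn one concentrated function into many, and then count them by a Hilbert--Schmidt norm. Nazarov \cite{Naz} used a related count for lacunary series.

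Here is the plan. In Section \ref{sec:shells}, we bound the dimension of a concentrated subspace. In Section \ref{sec:up}, we construct large concentrated subspaces and deduce the uncertainty principle for shells. In Section \ref{sec:conj}, we turn to the Schr\"odinger equation and to Jaming's conjecture.

\section{Spherical shells and concentrated subspaces}\label{sec:shells}
This section fixes the notation, recalls some inequalities for polynomials, and proves a first uncertainty principle for shells.

\begin{notation}
We write $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}dx$ and $D=-i\nabla$. The norms of $L^2(\R^d)$ and $L^2(G)$ are $\|\cdot\|$ and $\|\cdot\|_G$. The space of $f\in L^2(\R^d)$ with $\hat f=0$ outside $\Sigma$ is $PW(\Sigma)$, and $B$ is the closed unit ball. For a polynomial $p$, let $[p]$ be the sum of the absolute values of its coefficients, so that $[pq]\leq[p][q]$. Constants $C,c>0$ depend only on $d$, and on $\alpha$ when it is present. Unnumbered constants may change from line to line.
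\end{notation}

\begin{proposition}[Remez inequalities]\label{prop:remez}
Let $p$ be a complex polynomial of degree at most $m$, $m\geq1$. Let $Q$ be a cube of side $r$, parallel to the axes, and let $G\subset Q$ have positive measure. Then
\begin{enumerate}
\item $\sup_Q|p|\leq(4d|Q|/|G|)^m\sup_G|p|$;
\item $[p]\leq C^m\sup_{[-1,1]^d}|p|$;
\item $\|\partial^\beta p\|_Q\leq C^m(2m/r)^{|\beta|}\|p\|_G$ for all $\beta$, if $|G|\geq|Q|/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is the inequality of Brudnyi and Ganzburg \cite{BG}, applied to $\mathrm{Re}(e^{i\theta}p)$. For (2), expand $p$ in products of Chebyshev polynomials $T_j$. There are at most $(m+1)^d$ terms, each coefficient is at most $2^d\sup_{[-1,1]^d}|p|$, and $[T_j]\leq3^j$.

For (3), rescaling (2) gives $\sup_Q|\partial^\beta p|\leq C^m(2m/r)^{|\beta|}\sup_Q|p|$. Now apply (1) to the set $\{x\in G:|p(x)|\leq2|Q|^{-1/2}\|p\|_G\}$, which has measure at least $|Q|/4$.
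\end{proof}

\begin{definition}
For $k>0$ and $0<\delta\leq1$, the \textbf{shell} $\Sigma(k,\delta)$ and its \textbf{Knapp volume} are
\[
\Sigma(k,\delta)=\{\xi:(1-\delta)k^2\leq|\xi|^2\leq k^2\},\qquad \kappa(k,\delta)=k^d\delta^{(d+1)/2}.
\]
A subspace $V\subset L^2(\R^d)$ is \textbf{$\epsilon$-concentrated} on $G$ if $\|v\|_{G^c}\leq\epsilon\|v\|$ for all $v\in V$.
\end{definition}

\begin{example}[Knapp's example]\label{ex:knapp}
The shell $\Sigma(k,\delta)$ contains the box with centre $\xi^0=k\sqrt{1-\delta/2}\,e_1$ and half-sides $a_1=k\delta/(12d)$ and $a_j=k\sqrt\delta/(12d)$, $j\geq2$. With $\varphi_n$ as in Appendix \ref{app}, put
\[
\hat f(\xi)=\prod_{j=1}^d\varphi_n\big((\xi_j-\xi_j^0)/a_j\big).
\]
Then $\|x_j^nf\|=\|\partial_j^n\hat f\|\leq\sqrt2\,(4n/a_j)^n\|f\|$. So the box $S=\{x:|x_j|\leq4en/a_j\text{ for all }j\}$ satisfies
\[
|S|\,\kappa(k,\delta)=(96edn)^d,\qquad \|f\|_{S^c}\leq\sqrt{2d}\,e^{-n}\|f\|.
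\]
\end{example}

Our first uncertainty principle is a Hilbert--Schmidt bound in the manner of \cite{AB,DS}. The kernel estimate in its proof is the $L^1\to L^\infty$ estimate for one dyadic piece in Tomas's restriction argument \cite{Tom}. Schatten class forms of the restriction theorem are due to Frank and Sabin \cite{FS}.

\begin{theorem}\label{thm:count}
Let $T>0$, $|G|<\infty$, and let $V$ be a subspace of $PW(\Sigma(1,\delta))$. Suppose $e^{it\Delta}V$ is $\frac18$-concentrated on $G$ for all $0\leq t\leq2T$. Then
\[
\dim V\leq C|G|^2(\delta+T^{-1})T^{-d}.
\]
\end{theorem}
\begin{proof}
Let $P$ be multiplication by $1_G$, and define
\[
B_\lambda=\int_T^{2T}e^{it\lambda}e^{it\Delta}dt,\qquad I=[1-\delta-8/T,\ 1+8/T].
\]
The symbol of $B_\lambda$ is $m(\lambda-|\xi|^2)$, where $\int|m|^2=2\pi T$ and $|m(s)|\leq2/|s|$. Hence a unit vector $v\in V$ satisfies
\[
\int_I\|B_\lambda v\|^2d\lambda\geq2\pi T-T\geq(3/4)^2\,2\pi T.
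\]
By hypothesis, $\|e^{it\Delta}v-Pe^{it\Delta}Pv\|\leq1/4$ for $T\leq t\leq2T$. Plancherel's theorem in $t$ gives
\[
\int_\R\|B_\lambda v-PB_\lambda Pv\|^2d\lambda\leq(1/4)^2\,2\pi T.
\]
Thus $\int_I\|PB_\lambda Pv\|^2d\lambda\geq\pi T/2$. Summing over an orthonormal family in $V$, we get
\begin{equation}\label{eq:hs}
\frac{\pi T}{2}\dim V\leq\int_I\|PB_\lambda P\|_{HS}^2\,d\lambda\leq|G|^2\sup_x\int_I|b_\lambda(x)|^2d\lambda,
\end{equation}
where the convolution kernel of $B_\lambda$ is
\[
b_\lambda(x)=\int_T^{2T}(4\pi it)^{-d/2}e^{i\phi(t)}dt,\qquad \phi(t)=\lambda t+\frac{|x|^2}{4t}.
\]
As $|I|=\delta+16/T$, it remains to bound the supremum in \eqref{eq:hs} by $C|I|T^{1-d}$.

If $|I|\geq1/2$, this follows from $\int_\R|b_\lambda(x)|^2d\lambda=2\pi\int_T^{2T}(4\pi t)^{-d}dt$. If $|I|<1/2$, then $T>1$ and $\lambda\geq1/2$ on $I$. When $|x|\leq T$, the derivative $\phi'$ is monotone and at least $1/4$ on $[T,2T]$. When $|x|>T$, we have $\phi''\geq1/(16T)$ there. In both cases van der Corput's lemma \cite[Chapter VIII]{Ste} gives $|b_\lambda(x)|\leq CT^{(1-d)/2}$.
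\end{proof}

\section{Nazarov uncertainty principles for shells}\label{sec:up}
In \S\ref{sub:der} we show that the derivatives of a well concentrated band-limited function are still concentrated. In \S\ref{sub:many} we find a large concentrated subspace in their span. We compare its dimension with Theorem \ref{thm:count} in \S\ref{sub:main}.

\subsection{Derivatives of concentrated functions}\label{sub:der}
We combine Taylor expansion with a Remez inequality on cubes, in the spirit of Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kov}.

\begin{lemma}\label{lem:der}
There is a constant $C_0>1$ with the following property. For every set $S$ of finite measure and every integer $n\geq1$, there is a set $S^*$ with $|S^*|\leq2|S|$ such that, if $f\in PW(B)$, $\|f\|=1$ and $\|f\|_{S^c}\leq C_0^{-n}$, then
\[
\|q(D)f\|_{\R^d\setminus S^*}\leq2e^{-n}[q]\qquad\text{whenever }\deg q\leq n.
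\]
\end{lemma}
\begin{proof}
Let $r=\rho n$, where $\rho\in(0,1]$ will depend only on $d$. Tile $\R^d$ by cubes $Q$ of side $r$ with centres $x_Q\in r\mathbb Z^d$. Let $S^*$ be the union of the cubes with $|Q\cap S|>|Q|/2$. Then $|S^*|\leq2|S|$.

Each coset of $(2\pi/r)\mathbb Z^d$ meets $B$ in at most $(1+r)^d$ points. Periodizing $\hat g$ and using Parseval's identity, we obtain
\begin{equation}\label{eq:sample}
r^d\sum_Q|g(x_Q)|^2\leq(1+r)^d\|g\|^2,\qquad g\in PW(B).
\end{equation}
Let $p_Q$ be the Taylor polynomial of $f$ at $x_Q$ of degree $2n-1$. Fix $|\beta|\leq n$ and put $m=2n-|\beta|\geq n$. For $y\in[-r/2,r/2]^d$ we have $\partial^\beta(f-p_Q)(x_Q+y)=(a_y(D)f)(x_Q)$, where
\[
a_y(\xi)=(i\xi)^\beta\Big(e^{iy\cdot\xi}-\sum_{j<m}\frac{(iy\cdot\xi)^j}{j!}\Big).
\]
On $B$ we have $|a_y|\leq|y|^m/m!\leq(e\sqrt d\,\rho/2)^m$. Apply \eqref{eq:sample} to $a_y(D)f$ and integrate in $y$. Since $1+r\leq2^m$, this gives
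\[
R_\beta:=\Big(\sum_Q\|\partial^\beta(f-p_Q)\|_Q^2\Big)^{1/2}\leq(C'\rho)^{2n-|\beta|}.
\]
For a cube not in $S^*$, Proposition \ref{prop:remez}(3) gives $\|\partial^\beta p_Q\|_Q\leq(C''/\rho)^n\|p_Q\|_{Q\setminus S}$. Here $C',C''\geq1$ do not depend on $\rho$. Summing over these cubes,
\[
\|\partial^\beta f\|_{\R^d\setminus S^*}\leq(C''/\rho)^n(\|f\|_{S^c}+R_0)+R_\beta.
\]
Choose $\rho=(2eC'^2C'')^{-1}$. Then $(C''/\rho)^nR_0$ and $R_\beta$ are both at most $(2e)^{-n}$. With $C_0=eC''/\rho$, the right side is at most $2e^{-n}$. The lemma follows by summing over the monomials of $q$.
\end{proof}

\subsection{From one concentrated function to many}\label{sub:many}
To use Lemma \ref{lem:der}, we need a lower bound for $\|q(D)f\|$ in terms of $[q]$. The next lemma provides one, and it improves as the dimension of the subspace grows.

\begin{lemma}\label{lem:spread}
Suppose $V\subset PW(B)$ has finite dimension $\nu\geq1$ and is $\frac14$-concentrated on a set $G$ of finite measure. Then there is a unit vector $g\in V$ such that
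\[
[p]\leq\big(C(1+|G|/\nu)\big)^m\,\|p(D)g\|
\]
for all $m\geq1$ and all polynomials $p$ of degree at most $m$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_\nu$ be an orthonormal basis of $V$ and $w_i=\widehat{1_Gv_i}$. By Bessel's inequality, $\sum_i|w_i(\xi)|^2\leq|G|$ for every $\xi$. Take independent random signs $\varepsilon_i$, and put $g=\nu^{-1/2}\sum\varepsilon_iv_i$ and $h=\widehat{1_Gg}$. Then
\[
\mathbb E\int|h|^4\leq\frac3{\nu^2}\int\Big(\sum_i|w_i|^2\Big)^2\leq\frac{3|G|}{\nu}.
\]
Fix signs with $\int|h|^4\leq3|G|/\nu$, and let $a=\min\{1,\nu/(768|G|)\}$. By H\"older's inequality,
\begin{equation}\label{eq:spread}
\|\hat g\|_Z\leq\big(3|Z||G|/\nu\big)^{1/4}+\|\hat g-h\|\leq\tfrac12\qquad\text{if }|Z|\leq a.
\end{equation}
Let $p\neq0$, $s=\sup_{[-1,1]^d}|p|$ and $\eta=\frac12\big(a/(4d\,2^d)\big)^ms$. By Proposition \ref{prop:remez}(1), the set $Z=\{\xi\in[-1,1]^d:|p(\xi)|\leq\eta\}$ has measure at most $a$. Since $\hat g$ vanishes outside $[-1,1]^d$, \eqref{eq:spread} gives $\|p(D)g\|\geq\eta/2$. We conclude by Proposition \ref{prop:remez}(2).
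\end{proof}

\begin{theorem}\label{thm:many}
There is a constant $C_1\geq8$ with the following property. Let $K=2^J$ with $J\geq0$ an integer, let $|S|<\infty$, and let $n\geq C_1K\log(e+|S|/K^d)$ be an integer. Suppose $f\in PW(B)$, $\|f\|=1$ and $\|f\|_{S^c}\leq C_0^{-n}$. Then there is a subspace $V$ with $\dim V\geq K^d/d!$ in which every vector has the form
\[
v=q(D)f,\qquad \deg q\leq n/2,\quad [q]\leq e^{n/2}\|v\|.
\]
\end{theorem}
\begin{proof}
Put $b=\log(e+|S|/K^d)$. Let $C'$ be $2\,d!$ times the constant in Lemma \ref{lem:spread}, which we may assume to be at least $1$. Define
\[
A_0=1,\qquad A_{j+1}=A_j\big(C'(1+|S|2^{-jd})\big)^{2^{j+1}}.
\]
Since $1+|S|2^{-jd}\leq e^b2^{(J-j)d}$, we have
\[
\log A_J\leq\sum_{j<J}2^{j+1}\big(\log C'+b+(J-j)d\log2\big)\leq CKb.
\]
Choose $C_1\geq8$ so large that $A_J\leq e^{n/2}$. Note also that $2K\leq n/2$ and $2e^{-n/2}\leq1/8$.

For $0\leq j\leq J$ we construct a subspace $V_j$ of finite dimension at least $2^{jd}/d!$, whose vectors have the form $v=q(D)f$ with $\deg q\leq2^{j+1}$ and $[q]\leq A_j\|v\|$. Start with $V_0=\mathbb Cf$. Suppose $V_j$ is given, with $j<J$. By Lemma \ref{lem:der} it is $\frac18$-concentrated on $S^*$. Take $g\in V_j$ from Lemma \ref{lem:spread} and set
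\[
V_{j+1}=\{p(D)g:\deg p\leq2^{j+1}\}.
\]
The map $p\mapsto p(D)g$ is injective, so $\dim V_{j+1}=\binom{2^{j+1}+d}{d}\geq2^{(j+1)d}/d!$. Write $g=q(D)f$ as above. Then $p(D)g=(pq)(D)f$, with $\deg(pq)\leq2^{j+2}$ and
\[
[pq]\leq A_j[p]\leq A_{j+1}\|p(D)g\|.
\]
So the induction continues, and $V=V_J$ is the required subspace.
\end{proof}

\begin{remark}
A single use of Lemma \ref{lem:spread}, with $\nu=1$, would require $n\geq CK\log(e+|S|)$. The dyadic iteration replaces $|S|$ by $|S|/K^d$. This is why there is no logarithmic loss in Theorem \ref{thm:cost}.
\end{remark}

\subsection{The uncertainty principle}\label{sub:main}
We can now state the main inequality.

\begin{theorem}[The Nazarov uncertainty principle for shells]\label{thm:shell}
Let $S\subset\R^d$ have finite measure, and put $N=|S|\,\kappa(k,\delta)$. For any $f\in PW(\Sigma(k,\delta))$, we have
\[
\|f\|\leq C\exp\big(CN^{1/d}\log(e/\delta)\big)\,\|f\|_{S^c}.
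\]
Moreover, there is $c_0>0$ such that $\|f\|\leq16\|f\|_{S^c}$ when $N\leq c_0$.
\end{theorem}
\begin{proof}
By scaling, we may assume $k=1$ and $\|f\|=1$.

Suppose $\|f\|_{S^c}\leq1/16$. Since $\|e^{it(\Delta+1)}f-f\|\leq t\delta$, Theorem \ref{thm:count} applies to $V=\mathbb Cf$, $G=S$ and $T=1/(32\delta)$. It gives $1\leq CN^2$. This proves the second statement.

Now let $N>c_0$ and $\ell=\log(e/\delta)$. Let $K\geq1$ be the least power of two with $K\geq AN^{1/d}$, and let $n=\lceil RK\ell\rceil$. The constants $A,R\geq1$ will depend only on $d$. Then $n\leq CN^{1/d}\ell$, so it suffices to rule out $\|f\|_{S^c}\leq C_0^{-n}$. Assume this inequality holds.

We have $|S|/K^d\leq\delta^{-(d+1)/2}$. So for large $R$, Theorem \ref{thm:many} provides a subspace $V\subset PW(\Sigma(1,\delta))$ with $\dim V\geq K^d/d!$. By Lemma \ref{lem:der},
\begin{equation}\label{eq:pv}
\|p(D)v\|_{\R^d\setminus S^*}\leq2e^{-n/2}[p]\,\|v\|,\qquad v\in V,\quad\deg p\leq n/2.
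\end{equation}
Put $T=K/\delta$ and $m=18K$. For $0\leq t\leq2T$, define
\[
p_t(\xi)=\sum_{j<m}\frac{\big(it(1-|\xi|^2)\big)^j}{j!}.
\]
On the shell, $p_t$ differs from $e^{it(1-|\xi|^2)}$ by at most $(2K)^m/m!\leq(e/9)^m\leq1/16$. Furthermore,
\[
\deg p_t\leq36K,\qquad [p_t]\leq\delta^{-m}e^{2(d+1)K}\leq e^{CK\ell}.
\]
For large $R$, \eqref{eq:pv} therefore gives $\|p_t(D)v\|_{\R^d\setminus S^*}\leq\|v\|/16$. Hence $e^{it\Delta}V$ is $\frac18$-concentrated on $S^*$ for $0\leq t\leq2T$. By Theorem \ref{thm:count},
\[
K^d/d!\leq C|S|^2\delta\,(\delta/K)^d=CN^2K^{-d},
\]
where $C$ does not depend on $A$. This contradicts $K^d\geq A^dN$ when $A$ is large.
\end{proof}

\begin{remark}
Example \ref{ex:knapp} shows that the exponent is optimal up to the factor $\log(e/\delta)$.
\end{remark}

The logarithm disappears when shells are measured by their width in energy.

\begin{corollary}\label{cor:window}
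Let $\alpha>2d/(d+1)$ and $|S|<\infty$. Let $J\subset\R$ be any interval of length $w$. If $\hat f$ vanishes outside $\{\xi:|\xi|^\alpha\in J\}$, then
\[
\|f\|\leq C\exp\big(C|S|^{1/d}w^{1/\alpha}\big)\|f\|_{S^c}.
\]
\end{corollary}
\begin{proof}
We may assume $J=[\lambda,\lambda+w]$ with $\lambda\geq0$. Put $\theta=w/(\lambda+w)$. The spectrum lies in $\Sigma(k,\delta)$ with $k=(w/\theta)^{1/\alpha}$ and $\delta=1-(1-\theta)^{2/\alpha}$. Since $c\theta\leq\delta\leq C\theta$,
\begin{equation}\label{eq:gamma}
\kappa(k,\delta)^{1/d}\asymp w^{1/\alpha}\theta^{\gamma},\qquad\gamma=\frac{d+1}{2d}-\frac1\alpha.
\end{equation}
This holds for every $\alpha>0$. In our case $\gamma>0$, so $\theta^\gamma\log(e/\delta)$ is bounded, and Theorem \ref{thm:shell} applies.
\end{proof}

\section{The Schr\"odinger equation and a conjecture of Jaming}\label{sec:conj}
The following inequality was proved by Nazarov for $d=1$ and by Jaming in general. Here $\omega$ denotes the mean width.

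\begin{theorem}[See \cite{Naz,Jam}]
For sets $S,\Sigma\subset\R^d$ of finite measure and $f\in L^2(\R^d)$,
\begin{equation}\label{eq:naz}
\|f\|\leq Ce^{CM}\big(\|f\|_{S^c}+\|\hat f\|_{\Sigma^c}\big),
\end{equation}
where $M=\min\{|S||\Sigma|,\ |S|^{1/d}\omega(\Sigma),\ \omega(S)|\Sigma|^{1/d}\}$.
\end{theorem}

\begin{conjecture}[See \cite{Jam}]\label{conj}
Inequality \eqref{eq:naz} holds with $M=(|S||\Sigma|)^{1/d}$.
\end{conjecture}

\begin{remark}
Theorem \ref{thm:shell} proves the conjecture when $\Sigma$ is a shell and $d\geq2$. Indeed, $\kappa(k,\delta)\asymp|\Sigma(k,\delta)|\delta^{(d-1)/2}$, and the power of $\delta$ absorbs the logarithm. One passes to general $f$ as in \eqref{eq:split} below.
\end{remark}

The function $|e^{iT\Delta}f(x)|$ equals $(2T)^{-d/2}|\hat g(x/2T)|$, where $g=e^{i|x|^2/4T}f$. So, as in \cite{WWZ}, Conjecture \ref{conj} is equivalent to
\begin{equation}\label{eq:instants}
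\|f\|^2\leq C\exp\Big(C\frac{(|S_1||S_2|)^{1/d}}{T}\Big)\big(\|f\|_{S_1^c}^2+\|e^{iT\Delta}f\|_{S_2^c}^2\big).
\end{equation}

\begin{definition}
For $\alpha,T>0$, the \textbf{observation cost} $\mathcal C_\alpha(S,T)\in[1,\infty]$ is the least constant such that
\[
\|f\|^2\leq\frac{\mathcal C_\alpha(S,T)}{T}\int_0^T\|e^{-it|D|^\alpha}f\|_{S^c}^2\,dt,\qquad f\in L^2(\R^d).
\]
\end{definition}

Averaging \eqref{eq:instants} in time would give $\mathcal C_2(S,T)\leq C\exp(C|S|^{2/d}/T)$. Our first theorem establishes this bound unconditionally.

\begin{theorem}[The optimal observation cost]\label{thm:cost}
Let $S\subset\R^d$ have finite measure and let $T>0$.
\begin{enumerate}
\item Let $\alpha>2d/(d+1)$ and $\mu=(|S|^{\alpha/d}/T)^{1/(\alpha-1)}$. Then $\mathcal C_\alpha(S,T)\leq Ce^{C\mu}$. If $S$ is a cube, then also $\mathcal C_\alpha(S,T)\geq ce^{c\mu}$.
\item If $\alpha=2d/(d+1)$ and $T\geq C|S|^{\alpha/d}$, then $\mathcal C_\alpha(S,T)\leq2^{11}$.
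\item If $0<\alpha<2d/(d+1)$, there are sets $S$ of arbitrarily small measure with $\mathcal C_\alpha(S,T)=\infty$ for every $T$.
\end{enumerate}
\end{theorem}

Our second theorem is \eqref{eq:instants} with each instant replaced by a time interval.

\begin{theorem}\label{thm:two}
Let $S_1,S_2\subset\R^d$ have finite measure, let $0<\tau\leq T$, and put $\mu=(|S_1||S_2|)^{1/d}/T$. For any $f\in L^2(\R^d)$, we have
\[
\|f\|^2\leq\Big(\frac{eT}{\tau}\Big)^{C(1+\mu)}\frac1\tau\int_0^\tau\Big(\|e^{it\Delta}f\|_{S_1^c}^2+\|e^{i(T+t)\Delta}f\|_{S_2^c}^2\Big)dt.
\]
\end{theorem}

Both proofs use the following quantitative form of the spectral criteria for observability in \cite{BZ,RTTT}.

\begin{lemma}\label{lem:transfer}
Let $H=|D|^\alpha$, and let $\mathcal O$ be a contraction from $L^2(\R^d)$ to a Hilbert space. Let $T>0$, let $n$ be an integer, and let $1\leq A\leq e^n/6$. Suppose $\|v\|\leq A\|\mathcal Ov\|$ whenever $v=1_J(H)v$ for an interval $J$ of length $16en/T$. Then
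\[
\|f\|^2\leq\frac{8A^2}{T}\int_0^T\|\mathcal Oe^{-itH}f\|^2dt,\qquad f\in L^2(\R^d).
\]
\end{lemma}
\begin{proof}
Let $\Pi_\lambda$ be the spectral projection of $H$ for $\{s:|s-\lambda|\leq8en/T\}$. The hypothesis, applied to $\Pi_\lambda v$, gives for every $v$
\begin{equation}\label{eq:split}
\|v\|\leq A\|\mathcal Ov\|+2A\|(1-\Pi_\lambda)v\|.
\end{equation}
Put $\chi(t)=\varphi_n(2t/T-1)$ and $X(s)=\int\chi(t)e^{its}dt$. Since $\int\chi^2\geq T/2$ and $\int|\chi^{(n)}|^2\leq T(8n/T)^{2n}$,
\[
\int_\R|X|^2\geq\pi T,\qquad\int_{|s|>8en/T}|X|^2\leq2\pi Te^{-2n}.
\]
Apply \eqref{eq:split} to $v_\lambda=X(\lambda-H)f=\int\chi(t)e^{it\lambda}e^{-itH}f\,dt$, and take norms in $L^2(d\lambda)$. By Plancherel's theorem,
\[
\sqrt{\pi T}\,\|f\|\leq A\Big(2\pi\int_0^T\|\mathcal Oe^{-itH}f\|^2dt\Big)^{1/2}+2Ae^{-n}\sqrt{2\pi T}\,\|f\|.
\]
The last term is at most half of the left side, and the lemma follows.
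\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Let $\mathcal O$ be multiplication by $1_{S^c}$, and let $H=|D|^\alpha$.

(1) Note that $\alpha>1$. By Corollary \ref{cor:window} with $w=16en/T$, the spectral hypothesis of Lemma \ref{lem:transfer} holds with
\[
A=C\exp\big(C\mu^{1-1/\alpha}n^{1/\alpha}\big).
\]
For $n=\lceil R(1+\mu)\rceil$ with $R$ a large constant, we have $6A\leq e^n$. This gives the upper bound.

For the lower bound, we may take $S=[-L,L]^d$. Given $n\geq1$, put $k=(n/T)^{1/\alpha}$ and $a=k/(12d)$. Define $f$ by the formula in Example \ref{ex:knapp}, now with $\xi^0=ke_1$ and all $a_j=a$. On the polydisc of radius $2a$ about $\xi^0$ we have $|\zeta\cdot\zeta-k^2|\leq k^2/2$. There, for $0\leq t\leq T$, the function $\exp(-it(\zeta\cdot\zeta)^{\alpha/2})$ is holomorphic and bounded by $e^{Cn}$. By Cauchy's estimates,
\[
|\partial_j^me^{-it|\xi|^\alpha}|\leq e^{Cn}(n/a)^m,\qquad m\leq n,
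\]
on the support of $\hat f$. Leibniz's rule then gives
\[
\|x_j^ne^{-itH}f\|\leq\sqrt2\,e^{Cn}(5n/a)^n\|f\|.
\]
So $\|e^{-itH}f\|_{S^c}\leq\sqrt{2d}\,e^{-n}\|f\|$ provided that $L\geq Cn/k=Cn^{1-1/\alpha}T^{1/\alpha}$. This holds for $n\leq c\mu$, and we take $n=\lfloor c\mu\rfloor$. If $c\mu<1$, the bound follows from $\mathcal C_\alpha\geq1$.

(2) Here $\gamma=0$ in \eqref{eq:gamma}. Take $n=5$ and $w=80e/T$. For $T\geq C|S|^{\alpha/d}$, every spectral interval of length $w$ has $N\leq c_0$. By Theorem \ref{thm:shell}, Lemma \ref{lem:transfer} applies with $A=16$.

(3) Here $\gamma<0$. Fix $\epsilon>0$. For each $n\geq1$, the Knapp volume of the shell $\{\lambda\leq|\xi|^\alpha\leq\lambda+1/n\}$ tends to infinity with $\lambda$, by \eqref{eq:gamma}. So for large $\lambda=\lambda_n$, Example \ref{ex:knapp} gives a unit vector $f_n$ with spectrum in this shell, and a box $S_n$, such that
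\[
|S_n|\leq\epsilon2^{-n},\qquad\|f_n\|_{S_n^c}\leq\sqrt{2d}\,e^{-n}.
\]
Put $S=\bigcup_nS_n$. Then $|S|\leq\epsilon$ and $\|e^{-itH}f_n\|_{S^c}\leq\sqrt{2d}\,e^{-n}+t/n$. Letting $n\to\infty$ shows that $\mathcal C_\alpha(S,T)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $K\geq1$ be the least power of two with $K>d\mu$. Put $\Lambda=\log(eT/\tau)$ and $n=\lceil RK\Lambda\rceil$, where $R\geq3$ is a large constant. Let $v$ be a unit vector with spectrum in $\{\lambda\leq|\xi|^2\leq\lambda+16en/\tau\}$, $\lambda\geq0$. We claim that
\begin{equation}\label{eq:claim}
\max\big\{\|v\|_{S_1^c},\ \|e^{iT\Delta}v\|_{S_2^c}\big\}\geq9e^{-n}.
\end{equation}
Given the claim, apply Lemma \ref{lem:transfer} with time $\tau$, $A=e^n/6$ and
\[
\mathcal Ov=2^{-1/2}\big(1_{S_1^c}v,\ 1_{S_2^c}e^{iT\Delta}v\big).
\]
The theorem follows, because $n\leq C(1+\mu)\Lambda$.

Replacing $v$ by $\overline{e^{iT\Delta}v}$ exchanges the roles of the sets in \eqref{eq:claim}, so we may assume $|S_1|\leq|S_2|$. By parabolic scaling, we may also assume $v\in PW(\Sigma(1,\delta))$ with $\delta=16en/\tau$. Then
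\begin{equation}\label{eq:s1}
|S_1|^{2/d}\leq KT=16eKn\,(T/\tau)\,\delta^{-1}.
\end{equation}

Suppose first that $\delta\leq(\tau/T)^{2d}$. For $N=|S_1|\delta^{(d+1)/2}$, \eqref{eq:s1} gives
\[
N^{1/d}\log(e/\delta)\leq C\sqrt{KnT/\tau}\;\delta^{1/(4d)}\leq C\sqrt{Kn}\leq Cn/\sqrt R.
\]
So \eqref{eq:claim} follows from Theorem \ref{thm:shell} when $R$ is large.

Suppose next that $\delta>(\tau/T)^{2d}$. By \eqref{eq:s1},
\[
\log(e+|S_1|/K^d)\leq C\big(\Lambda+\log(n/K)\big)\leq C\Lambda\log R.
\]
Hence $n'=\lceil C_1K\log(e+|S_1|/K^d)\rceil$ is at most $Cn(\log R)/R$, and $9e^{-n}\leq C_0^{-n'}$ for large $R$. If \eqref{eq:claim} fails, Theorem \ref{thm:many} applied to $v$, $S_1$ and $n'$ gives a subspace $V$ with
\[
\dim V\geq K^d/d!>\mu^d.
\]
Apply Lemma \ref{lem:der}, with the integer $n'$, to $(v,S_1)$ and to $(e^{iT\Delta}v,S_2)$. It shows that $V$ is $\frac18$-concentrated on $S_1^*$ and that $e^{iT\Delta}V$ is $\frac18$-concentrated on $S_2^*$. Therefore
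\[
\tfrac9{16}\dim V\leq\|1_{S_2^*}e^{iT\Delta}1_{S_1^*}\|_{HS}^2=\frac{|S_1^*||S_2^*|}{(4\pi T)^d}\leq\frac{\mu^d}3.
\]
This contradiction proves the claim.
\end{proof}

By the usual duality, Theorem \ref{thm:cost} also bounds the cost of control.

\begin{corollary}
Let $|S|<\infty$, $T>0$ and $u_0,u_1\in L^2(\R^d)$. There is a function $h$, vanishing on $[0,T]\times S$, such that the solution of $i\partial_tu+\Delta u=h$ with $u(0)=u_0$ satisfies $u(T)=u_1$, and
\[
\int_0^T\|h(t)\|^2dt\leq\frac CT\exp\Big(\frac{C|S|^{2/d}}T\Big)\|u_1-e^{iT\Delta}u_0\|^2.
\]
\end{corollary}
\begin{proof}
The operator $\Gamma=\int_0^Te^{-it\Delta}1_{S^c}e^{it\Delta}dt$ satisfies $\Gamma\geq T/\mathcal C_2(S,T)$. Put $z=e^{-iT\Delta}u_1-u_0$ and $h(t)=i1_{S^c}e^{it\Delta}\Gamma^{-1}z$. Duhamel's formula gives $u(T)=u_1$, and $\int_0^T\|h\|^2dt=\langle\Gamma^{-1}z,z\rangle$.
\end{proof}

Conjecture \ref{conj} amounts to replacing the base $eT/\tau$ in Theorem \ref{thm:two} by a constant. Our method does not reach this. It also leaves open the following question about shells.

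\begin{problem}
Can the factor $\log(e/\delta)$ be removed from Theorem \ref{thm:shell} when $d\geq2$?
\end{problem}

\appendix
\section{The functions $\varphi_n$}\label{app}
We use the classical cutoff functions of Ehrenpreis, see \cite[\S1.3]{Hor}. For $n\geq1$, let $\psi_n=2n\,1_{[-1/(4n),\,1/(4n)]}$, and define
\[
\varphi_n=1_{[-3/4,\,3/4]}*\underbrace{\psi_n*\cdots*\psi_n}_{n}.
\]
Then $0\leq\varphi_n\leq1$, $\varphi_n=1$ on $[-1/2,1/2]$, and $\varphi_n=0$ outside $[-1,1]$. The derivative of $\psi_n$ is a measure of total variation $4n$. Placing one derivative on each of $j$ factors, we obtain
\[
\|\varphi_n^{(j)}\|_\infty\leq(4n)^j,\qquad0\leq j\leq n.
\]

\end{document}
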